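\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pd}{\partial}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
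\newtheorem{lem}[thm]{Lemma}

\title{Blowup stability of wave maps via a discrete maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Donninger and Moscatelli showed that the explicit self-similar wave map from $\R^{1,d}$ to $\S^d$ is asymptotically stable for every $d\geq 3$, with no symmetry imposed on the perturbation. We give a short, self-contained proof of their theorem. It includes mode stability, which we obtain by applying the triangle inequality to a three-term recurrence.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\noindent In three or more space dimensions, wave maps into spheres can lose regularity in finite time \cite{Sha88}. Numerical experiments in the corotational class indicate that they typically do so along one explicit self-similar profile \cite{BCT00,BB15}. Donninger and Moscatelli \cite{DM26a} recently proved that this profile is stable under all small perturbations, symmetric or not. Their argument combines an extensive semigroup analysis with a spectral result, known as \emph{mode stability}, whose proof takes up two further papers \cite{WKD25,DM26b}. Here we prove the stability theorem from scratch, mode stability included. We rely only on textbook material, and the statements we need are recorded in Appendix~\ref{app}.

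Let $d\geq 3$ and $a:=d-2$. A map $U:\R^{1,d}\to\S^d\subseteq\R^{d+1}$ is a wave map if
\begin{align}\label{wm}
\Box U+(\pd^\mu U\cdot\pd_\mu U)U=0,\qquad \Box:=\pd^\mu\pd_\mu=-\pd_t^2+\Delta .
\end{align}
The solution in question, found in closed form in \cite{TS90} for $d=3$ and in \cite{BB15} for $d\geq4$, is
\begin{align*}
U_*(t,x):=V_*\left(\frac{x}{1-t}\right),\qquad
V_*(\xi):=\frac{1}{a+|\xi|^2}\begin{pmatrix}2\sqrt a\,\xi\\ a-|\xi|^2\end{pmatrix}.
\end{align*}
The symmetries of Eq.~\eqref{wm} embed $U_*$ in a family $U^{T,X}_\Theta$, see Section~\ref{sec:sym}. Here $(T,X)$ is the blowup point and $\Theta\in\R^{p(d)}$, with $p(d):=\binom d2+2d$. We write $\B^d_R(X)$ for the open ball of radius $R$ about $X$, $\B_R^d:=\B^d_R(0)$, and
\[
\mathcal C_{T,X}:=\{(t,x): 0\leq t<T,\ |x-X|\leq T-t\}.
\]

\begin{thm}\label{main}
Let $d\geq3$ and $k\geq k_0:=\lceil \frac d2\rceil+9$ be integers. Then there are $c_*,\delta_*\in(0,1]$ and $\eps_*>0$ with the following property. Suppose that $F,G\in C^\infty(\overline{\B^d_2},\R^{d+1})$ satisfy $|F|=1$, $F\cdot G=0$, and
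\[
\|F-U_*(0,\cdot)\|_{H^k(\B_2^d)}+\|G-\pd_tU_*(0,\cdot)\|_{H^{k-1}(\B_2^d)}\leq c_*\delta_* .
\]
Then there are parameters $(T_*,X_*,\Theta_*)$ with $|T_*-1|,|X_*|,|\Theta_*|\leq\delta_*$ such that Eq.~\eqref{wm} has a unique solution $U\in C^2(\mathcal C_{T_*,X_*})$ with Cauchy data $(F,G)$ on $\overline{\B^d_{T_*}(X_*)}$. For all $t\in[0,T_*)$ it obeys
\begin{align}
(T_*-t)^{j-\frac d2}\big\|(U-U^{T_*,X_*}_{\Theta_*})(t,\cdot)\big\|_{H^j(\B^d_{T_*-t}(X_*))}&\lesssim (T_*-t)^{\eps_*},&&0\leq j\leq k,\label{est1}\\
(T_*-t)^{j-\frac d2}\big\|\pd_t(U-U^{T_*,X_*}_{\Theta_*})(t,\cdot)\big\|_{H^{j-1}(\B^d_{T_*-t}(X_*))}&\lesssim (T_*-t)^{\eps_*},&&1\leq j\leq k.\label{est2}
\end{align}
\end{thm}

We add two comments.
\begin{itemize}
\item This is \cite[Theorem 1.1]{DM26a}. As in that paper, the Sobolev orders are integers.
\item The threshold $k_0$ obtained in \cite{DM26a} is of size $d^{3/2}$. The one above stays within a fixed distance of the critical exponent $\frac d2$. We have not tried to optimize it.
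\end{itemize}

\subsection{Related results}
For corotational perturbations, the stability of $U_*$ was established in \cite{Don11,DSA12,CDX16,CDG17,ChDG17,Glo25}. The main obstacle is mode stability, because the self-adjoint form of the spectral problem only detects eigenvalues with $\Real\lambda>\frac{d-1}2$, see \cite{Don24,DM26b}. Bizo\'n \cite{Biz05} characterized the eigenvalues through the recurrence satisfied by the Taylor coefficients of a mode, and computed them numerically. The first proof appeared in \cite{CDX16}. Later proofs use the quasi-solution method \cite{CDGH16,CDG17}, which compares ratios of consecutive coefficients with a carefully chosen approximation. This method was carried out without symmetry in \cite{WKD25} for $d=3$ and in \cite{DM26b} for $d\geq4$.

Several of our ingredients come from these works. The chart, the linearized equation and its angular decomposition are those of \cite{WKD25,DM26b}; we rederive the decomposition without representation theory. The idea of testing a mode by the radius of convergence of its Taylor series is taken from \cite{Biz05}, and so, for $d=3$ and up to a constant factor, is the variable in which we expand. Lemma~\ref{susy} is the supersymmetric removal of \cite{CDX16,CDG17,WKD25,DM26b}, written in variables in which one formula covers all cases. Its relevance for algebraic multiplicities goes back to \cite{ChDG17}. The step that is new, to our knowledge, is the normalization of the recurrence in Proposition~\ref{maxprinciple}. It makes a discrete version of Kato's inequality applicable and renders approximate solutions unnecessary.

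That sufficiently many derivatives absorb the first-order terms, up to an error of finite rank, is an observation of \cite{DM26a}, which builds on \cite{MRRS22,GLM25}. We apply it to the time-one map instead of the generator, as is customary for transfer operators \cite{Hen93}. The nonlinear argument is an iterated rescaling in the spirit of the renormalization group method \cite{BKL94}.

\subsection{Symmetries}\label{sec:sym}
We parametrize the family as in \cite{DM26a}. Let $R_\Theta\in SO(d)$ be a product of rotations in the $(x^i,x^j)$-planes, $i<j$. Let $M_\Theta$ be a product of Lorentz boosts in the directions $e_1,\dots,e_d$, and let $\mathcal R_\Theta\in SO(d+1)$ be a product of rotations in the $(y^i,y^{d+1})$-planes, $i\leq d$. The factors are ordered lexicographically, and $\Theta\in\R^{p(d)}$ lists their angles and rapidities. Then
\[
U_\Theta^{T,X}(t,x):=\mathcal R_\Theta\, U_*\big(M_\Theta(t-T,R_\Theta(x-X))+(1,0)\big)
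\]
solves Eq.~\eqref{wm}. It is homogeneous of degree zero in $(t-T,x-X)$, so for $L>0$
\begin{align}\label{scaling}
U^{T,X}_\Theta(t_0+Lt,x_0+Lx)=U_\Theta^{(T-t_0)/L,\,(X-x_0)/L}(t,x).
\end{align}
We abbreviate $P=(T,X,\Theta)$. The solution $U_*$ corresponds to $P_0:=(1,0,0)$.

\subsection{Intrinsic formulation}
The map $V_*$ is a diffeomorphism from $\R^d$ onto the sphere minus its south pole, with inverse $\Psi(\tilde y,y^{d+1})=\sqrt a\,\tilde y/(1+y^{d+1})$. For $U=V_*(u)$, Eq.~\eqref{wm} reads
\begin{align}\label{intr}
\Box u=\cN(u):=\frac{2}{a+|u|^2}\Big(\pd^\mu(|u|^2)\,\pd_\mu u-(\pd^\mu u\cdot\pd_\mu u)\,u\Big),
\end{align}
and $U_*$ becomes $u_*(t,x)=x/(1-t)$. We put $u_P:=\Psi\circ U^{T,X}_\Theta$. On any compact subset of $\{t<1\}$, the function $u_P(t,x)$ is defined and smooth in $(P,t,x)$ for $P$ close to $P_0$.

\subsection{Similarity coordinates}
For $P=(T,X,\Theta)$ and $t<T$, we express the Cauchy data of a function $v$ in the variable $\xi=(x-X)/(T-t)$ by setting
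\[
v[t]_P(\xi):=\big(v(t,x),\,(T-t)\pd_tv(t,x)\big),\qquad x=X+(T-t)\xi .
\]
The subscript is dropped if $P=P_0$. Thus $v[0]$ is the usual pair of initial data.

\subsection{Notation}
We denote by $\nabla^jf$ the full tensor of spatial derivatives of order $j$. The space $\Hil^k:=H^k\times H^{k-1}(\B^d_2,\C^d)$ carries the norm
\[
\|\bff\|_k^2:=\sum_{j\leq k}\|\nabla^jf_1\|_{L^2(\B_2^d)}^2+\sum_{j\leq k-1}\|\nabla^jf_2\|_{L^2(\B_2^d)}^2 .
\]
The radius is $2$, so we always work slightly beyond the lightcone. For $0<\theta<1$ let
\[
\cK_\theta:=\{(t,x):0\leq t\leq 1-\theta,\ |x|\leq 2-t\}.
\]
We define $\cY^k_\theta$ and $\cX^k_\theta$ as the completions of $C^\infty(\cK_\theta)$ in the norms
\[
\|v\|_{\cY^k_\theta}:=\sup_{0\leq t\leq1-\theta}\|v(t,\cdot)\|_{H^{k-1}(\B^d_{2-t})},\qquad
\|v\|_{\cX^k_\theta}:=\|(v,\pd_tv,\nabla v)\|_{\cY^k_\theta}.
\]
All constants may depend on $d$ and $k$.

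\subsection{Outline of the proof}
\begin{itemize}
\item One energy estimate shows that the time-one map of the linearized flow is a strict contraction up to an operator of finite rank. So the flow decays exponentially on a complement of a finite-dimensional space $\cU$. No resolvent estimates are needed.
\item We show that $\dim\cU$ is at most the number of symmetry parameters. After separation of variables, the normalized Taylor coefficients $z_n$ of a mode satisfy
\[
(n+\alpha)(z_{n+1}-z_n)-(d-1)n(z_n-z_{n-1})=V_nz_n .
\]
Once the symmetry modes are removed, $\Real V_n>0$ for $n\geq1$. The triangle inequality then forces $|z_n|$ to grow at the exponential rate $d-1$, which is incompatible with smoothness at the lightcone. Since we work with invariant subspaces, Jordan blocks are excluded at the same time.
\item We solve the nonlinear equation for a fixed amount of similarity time and adjust $P$ so that the distance to $u_P$ is halved. The room outside the lightcone allows us to move the blowup point. Iteration yields Theorem~\ref{main}. Only the linearization at $u_*$ itself enters.
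\end{itemize}

\section{Linear stability}
\subsection{The linearized equation}
In this section we use the variables
\[
s:=1-t,\qquad \xi:=x/s,\qquad Q:=as^2+|x|^2 .
\]
Let $\cL:=\Box-\cN'(u_*)$. The function $u_*=\xi$ satisfies $s^2\Box u_*=-2\xi$ and $s^2\pd^\mu u_*\cdot\pd_\mu u_*=d-|\xi|^2$, and $s\,\pd^\mu\phi\,\pd_\mu u_*=\xi\pd_s\phi+\nabla\phi$ for scalar $\phi$. Multiplying Eq.~\eqref{intr} by $s^2(a+|u|^2)$ and linearizing, we find that $\cL w=0$ is equivalent to
\begin{align}\label{lin}
Q\Box w=4|\xi|^2s\pd_sw+4x\cdot\nabla w-4Kw-2(a-|\xi|^2)w,
\end{align}
where $(Kw)_i:=\sum_j(x_i\pd_j-x_j\pd_i)w_j$. For $\psi:=s^2w$ this simplifies to
\begin{align}\label{psi}
Q\Box\psi=4(x\cdot\nabla-as\pd_s+a-K)\psi .
\end{align}

Given $\bff\in\Hil^k$, let $w$ be the solution of $\cL w=0$ with $w[0]=\bff$ from Proposition~\ref{wave}, and put
\[
\bS(\tau)\bff:=w[1-e^{-\tau}]\big|_{\B_2^d}.
\]
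Eq.~\eqref{lin} is invariant under dilations of $(s,x)$. Hence $\bS$ is a strongly continuous semigroup on $\Hil^k$ for each $k\geq1$.

The derivatives of $u_P$ with respect to the $1+d+p(d)$ components of $P$, taken at $P_0$, solve $\cL w=0$. We call them the \emph{symmetry modes}. Up to nonzero constant factors they are
\begin{align}\label{modes}
\xi/s,\qquad e_j/s,\qquad \xi_ie_j-\xi_je_i\ \ (i<j),\qquad \xi_j\xi-e_j,\qquad 2\xi_j\xi+(a-|\xi|^2)e_j .
\end{align}
They are linearly independent, and by uniqueness so are their initial data. Being homogeneous of degree $-1$ or $0$ in $(s,x)$, they yield eigenvectors of $\bS(1)$ with eigenvalue $e$ or $1$.

\subsection{The unstable subspace}
\begin{prop}\label{split}
Let $k\geq k_0$. Then $\Hil^k=\cU\oplus\cS$ with closed $\bS$-invariant subspaces such that
\begin{enumerate}[(i)]
\item $\cU$ is finite-dimensional, consists of functions smooth on $\overline{\B_2^d}$, and contains the data of the symmetry modes;
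\item $\bS(\tau)|_\cU=e^{\tau A}$, where every eigenvalue $\lambda$ of $A$ satisfies $\Real\lambda\geq0$;
\item $\cS=\{\bg:\bS(\tau)\bg\to0\text{ as }\tau\to\infty\}$, and $\|\bS(\tau)\bg\|_k\lesssim e^{-\eps\tau}\|\bg\|_k$ on $\cS$ for some $\eps>0$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\bff$ be smooth, $(w_1,w_2):=\bS(\tau)\bff$, and $\Lambda:=\xi\cdot\nabla_\xi$. By Eq.~\eqref{lin},
\begin{align*}
\pd_\tau w_1&=-\Lambda w_1+w_2,\\
\pd_\tau w_2&=\Delta w_1-(\Lambda+1)w_2+\frac{4(|\xi|^2w_2-\Lambda w_1+Kw_1)+2(a-|\xi|^2)w_1}{a+|\xi|^2}.
\end{align*}
Therefore $W_1:=\nabla^kw_1$ and $W_2:=\nabla^{k-1}w_2$ satisfy
\[
(\pd_\tau+\Lambda+k)W_1=\nabla W_2,\qquad (\pd_\tau+\Lambda+k)W_2=\dv W_1+J+J',
\]
where $J$ collects the top-order terms coming from the fraction and $\|J'\|_{L^2}\lesssim\|\bS(\tau)\bff\|_{k-1}$. We have $|\Lambda f|+|Kf|\leq(2+\sqrt d)|\xi||\nabla f|$ and
\[
\frac{4(2+\sqrt d)|\xi|}{a+|\xi|^2}\leq\frac{2(2+\sqrt d)}{\sqrt{d-2}}\leq 8,
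\]
so $|J|\leq 8|W_1|+4|W_2|$. Put $|W|^2:=|W_1|^2+|W_2|^2$ and $E:=\int_{\B_2^d}|W|^2$. When we differentiate $E$ and integrate by parts, $\Lambda$ contributes $dE-2\int_{\pd\B_2^d}|W|^2$, while $\nabla W_2$ and $\dv W_1$ together contribute at most $\int_{\pd\B_2^d}|W|^2$. Since $2|J||W_2|\leq16|W|^2$, we get
\[
E'\leq(d-2k+17)E+\|J'\|_{L^2}^2\leq-E+C\|\bS(\tau)\bff\|_{k-1}^2 .
\]
As $\bS(\tau)$ is uniformly bounded on $\Hil^{k-1}$ for $\tau\leq1$, it follows by density that
\[
\|\bS(1)\bff\|_k^2\leq e^{-1}\|\bff\|_k^2+C\|\bff\|_{k-1}^2,\qquad \bff\in\Hil^k .
\]
The embedding $\Hil^k\hookrightarrow\Hil^{k-1}$ is compact. So there is an orthogonal projection $\Pi$ of finite rank on $\Hil^k$ with $C\|(1-\Pi)\bff\|^2_{k-1}\leq\frac18\|\bff\|_k^2$, and then $\|\bS(1)(1-\Pi)\|\leq\frac34$.

By Proposition~\ref{fredholm}, the spectrum of $\bS(1)$ in $\{|z|\geq1\}$ consists of finitely many isolated eigenvalues of finite algebraic multiplicity. Let $\cU_k$ and $\cS_k$ be the range and the kernel of the associated Riesz projection, which commutes with every $\bS(\tau)$. Then $\cU_k$ is the span of the corresponding generalized eigenvectors, and $\bS(1)|_{\cS_k}$ has spectral radius less than $1$. This gives all assertions except smoothness.

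From these descriptions we see that $\cU_{k+1}\subseteq\cU_k$ and $\cS_{k+1}\subseteq\cS_k$. The closed subspace $\cU_{k+1}\oplus\cS_k$ of $\Hil^k$ thus contains the dense subspace $\Hil^{k+1}$. Hence $\cU_{k+1}=\cU_k$ for all $k\geq k_0$, and smoothness follows from Sobolev embedding.
\end{proof}

\subsection{Separation of variables}
Let $\Y_\ell^d$ be the space of $\C^d$-valued harmonic polynomials that are homogeneous of degree $\ell$. The operator $K$ is an antisymmetric matrix of rotation fields. It therefore commutes with multiplication by radial functions, preserves $\Y^d_\ell$, and is symmetric on $L^2(\S^{d-1},\C^d)$. We fix an orthonormal basis of the latter space that consists of eigenfunctions $Y\in\Y_\ell^d$, $KY=mY$, and call $(\ell,m)$ the \emph{type} of $Y$.

\begin{lem}\label{angular}
Every type is either $(0,0)$ or satisfies $\ell\geq1$ and $m\in\{\ell+a,1,-\ell\}$. The types $(0,0)$, $(1,1)$, $(1,1+a)$, $(2,2+a)$ occur at most $d$, $\binom d2$, $1$, $d$ times, respectively.
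\end{lem}
\begin{proof}
The case $\ell=0$ is clear, so let $\ell\geq1$. We have $KY=x\dv Y-\nabla(x\cdot Y)+Y$ and $\Delta(x\cdot Y)=2\dv Y$. Hence
\[
\dv KY=(\ell+a)\dv Y,\qquad x\cdot KY=|x|^2\dv Y-\ell\,x\cdot Y .
\]
If $\dv Y\neq0$, then $m=\ell+a$. If $\dv Y=0$ and $x\cdot Y\neq0$, then $m=-\ell$. If both vanish, then $m=1$. These three values are distinct. So $\dv$ maps the eigenspace $m=\ell+a$ injectively into the homogeneous polynomials of degree $\ell-1$, and every $Y$ of type $(1,1)$ is given by an antisymmetric matrix.
\end{proof}

We pass to the squared variables $\sigma:=s^2$ and $\rho:=|x|^2$, so that $Q=a\sigma+\rho$, and define
\[
\cB_{\alpha,\beta}:=\rho\pd_\rho^2+\alpha\pd_\rho-\sigma\pd_\sigma^2-\beta\pd_\sigma,\qquad Z:=\rho\pd_\rho-a\sigma\pd_\sigma .
\]
Then $ZQ=(a+1)\rho-aQ$, and the product rule gives
\begin{align}\label{product}
\cB_{\alpha,\beta}(Q^{-\kappa}f)=Q^{-\kappa}\Big[\cB_{\alpha,\beta}-\frac{\kappa}{Q}(2Z+\alpha-a\beta)+\kappa(\kappa+1)\frac{(a+1)\rho-aQ}{Q^2}\Big]f .
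\end{align}
We call $f(\sigma,\rho)$ \emph{regular} if $f(s^2,r^2)$ is smooth on $\{0<s\leq1,\ |r|\leq2s\}$. Regularity is preserved by $\pd_\sigma$, by $\pd_\rho=\frac1{2r}\pd_r$, and by division by $Q$. We say that $f$ has \emph{degree} $-\kappa$ if $(\sigma\pd_\sigma+\rho\pd_\rho)f=-\kappa f$.

Let $Y$ be of type $(\ell,m)$. Put $\nu:=0$ if $m=\ell+a$ and $\nu:=1$ otherwise. For a smooth solution $\psi$ of Eq.~\eqref{psi} on $\{0<s\leq1,\ |x|\leq2s\}$, define $f$ by
\begin{align}\label{component}
s^\nu r^\ell f(s^2,r^2)=\int_{\S^{d-1}}\psi(s,r\omega)\cdot\overline{Y(\omega)}\,d\omega .
\end{align}
The integral has parity $(-1)^\ell$ in $r$. It is $O(r^\ell)$ because $Y$ is orthogonal to all polynomials of degree less than $\ell$. Thus $f$ is regular. The component $s^\nu f(s^2,|x|^2)Y(x)$ of $\psi$ again solves Eq.~\eqref{psi}, which means that
\begin{align}\label{radial}
Q\cB_{\alpha,\beta}f=2Zf+qf,\qquad \alpha=\ell+\tfrac d2,\quad\beta=\nu+\tfrac12,\quad q=\ell+a(1-\nu)-m .
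\end{align}
We have $q=0$ exactly for the types $(\ell,\ell+a)$, $(1,1)$ and $(0,0)$. In these cases the constants are solutions, and one derivative removes them.

\begin{lem}\label{susy}
Let $f$ be a regular solution of Eq.~\eqref{radial} with $q=0$. Then $\tilde f:=Q^{-1}(\pd_\rho+\pd_\sigma)f$ is a regular solution of
\begin{align}\label{tilde}
Q\cB_{\alpha+1,\beta+1}\tilde f=-m\tilde f .
\end{align}
If $\tilde f=0$, then $f$ is constant.
\end{lem}
\begin{proof}
The operator $\cD:=\pd_\rho+\pd_\sigma$ satisfies
\[
\cD\cB_{\alpha,\beta}=\cB_{\alpha+1,\beta+1}\cD,\qquad \cD\,Q^{-1}Z=\big(Q^{-1}Z+a(\sigma-\rho)Q^{-2}\big)\cD .
\]
We apply it to $\cB_{\alpha,\beta}f=2Q^{-1}Zf$. Since $ZQ+a(\sigma-\rho)=(1-a)Q$, this yields
\[
\cB_{\alpha+1,\beta+1}(Q\tilde f)=2Z\tilde f+2(1-a)\tilde f .
\]
Eq.~\eqref{tilde} now follows from \eqref{product} with $\kappa=-1$, because $\alpha-1+a(1-\beta)=m$.

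If $\tilde f=0$, then $f=\phi(\sigma-\rho)$ with $\phi$ smooth on $[-3,1]$, and Eq.~\eqref{radial} becomes
\[
\chi\phi''(\chi)+(\alpha+\beta-2)\phi'(\chi)=0 .
\]
On either side of $0$, $\phi'$ is a multiple of $|\chi|^{2-\alpha-\beta}$. As $\ell+\nu\geq1$, we have $\alpha+\beta\geq3$, and so $\phi'=0$.
\end{proof}

\subsection{A discrete maximum principle}
Eqs.~\eqref{radial} and \eqref{tilde} are both of the form
\begin{align}\label{general}
Q\cB_{\alpha,\beta}f=2bZf+qf,\qquad b\in\{0,1\},\quad \alpha>1,\quad \beta,q\in\R .
\end{align}
For $\kappa\in\C$ and integers $n\geq0$ we set $\kappa_n:=\kappa+n$ and, whenever the denominators are nonzero,
\begin{align}\label{V}
V_n:=\begin{cases}
a(\kappa+1-\beta)+\dfrac q{\kappa_n},&b=0,\\[2ex]
a(\kappa+2-\beta)+\dfrac{n+q/2}{\kappa_n}-\dfrac{n+\alpha+a(1-\beta)-q/2}{\kappa_n+2},&b=1 .
\end{cases}
\end{align}
Condition (i) below is the main case. Conditions (ii) and (iii) are each needed only once.

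\begin{prop}\label{maxprinciple}
Assume that $\Real\kappa\geq0$, that $\Real V_n>0$ for all $n\geq1$, and that one of the following holds:
\begin{enumerate}[(i)]
\item $\kappa\neq0$ and $\Real V_0\geq0$;
\item $\kappa=0$ and $q\neq0$;
\item $\kappa\neq0$, $a=1$, $\alpha=\frac72$, $\Real V_0\geq-\frac13$ and $\Real V_2\geq\frac37$.
\end{enumerate}
Then Eq.~\eqref{general} has no nonzero regular solution of degree $-\kappa$.
\end{prop}
\begin{proof}
Suppose that $f$ is such a solution, and write $f=Q^{-\kappa}g(y)$ with $y:=\rho/Q$. The function $g$ is smooth and bounded on $(0,\frac4{a+4})$. This interval contains the point $y_1:=\frac1{a+1}$, which corresponds to the lightcone $\rho=\sigma$.

\emph{Step 1: The Taylor series.} By homogeneity, $(Q\cB_{\alpha,\beta}-2bZ-q)f=Q^{-\kappa}\mathcal Tg$ for an ordinary differential operator $\mathcal T$ of second order. Applying \eqref{product} to $Q^{-\kappa}y^n=Q^{-\kappa_n}\rho^n$, we obtain
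\begin{gather*}
\mathcal Ty^n=n(n+\alpha-1)y^{n-1}-D_ny^n+(a+1)\kappa_n(\kappa_n+1+2b)y^{n+1},\\
D_n:=\kappa_n\big(2n+\alpha+a(\kappa_n+1+2b-\beta)\big)+2bn+q .
\end{gather*}
This shows that $\mathcal T$ has polynomial coefficients. The coefficient of $\pd_y^2$ is $y(1-y)(1-(a+1)y)$, and that of $\pd_y$ equals $\alpha$ at $y=0$. In particular, the Frobenius indices at $0$ are $0$ and $1-\alpha<0$.

By Proposition~\ref{frobenius}, $g$ is analytic on $[0,\frac4{a+4})$, and $g(y)=\sum_{n\geq0}c_ny^n$ near $0$ with $c_0\neq0$. The only singular points of $\mathcal T$ in the disk $|y|\leq y_1$ are $0$ and $y_1$, and $g$ is analytic at both. So the radius of convergence is larger than $y_1$, that is,
\begin{align}\label{radius}
\limsup_{n\to\infty}|c_n|^{1/n}<a+1 .
\end{align}
With $c_{-1}:=0$, the equation $\mathcal Tg=0$ reads
\begin{align}\label{rec}
(n+1)(n+\alpha)c_{n+1}+(a+1)(\kappa_n-1)(\kappa_n+2b)c_{n-1}=D_nc_n,\qquad n\geq0 .
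\end{align}

\emph{Step 2: Normalization.} For $n\geq1$ we can factor $(\kappa_n-1)(\kappa_n+2b)=\pi_{n-1}\pi_n$, where
\[
\pi_n:=\kappa_n\quad\text{if }b=0,\qquad \pi_n:=\frac{\kappa_n(\kappa_n+2)}{\kappa_n+1}\quad\text{if }b=1 .
\]
Note that $\pi_n=0$ only if $n=\kappa=0$. We exclude this one case from \eqref{jacobi} and \eqref{kato} below. Partial fractions give $D_n/\pi_n=(a+2)n+\alpha+V_n$. Define $z_{-1}:=0$ and
\[
z_0:=\pi_0c_0,\qquad z_n:=\frac{n!}{\pi_1\cdots\pi_{n-1}}\,c_n\quad (n\geq1).
\]
Since $\pi_n/n\to1$, the bound \eqref{radius} holds for $z_n$ as well. Multiplication by $n!/(\pi_1\cdots\pi_n)$ turns \eqref{rec} into
\begin{align}\label{jacobi}
(n+\alpha)z_{n+1}+(a+1)nz_{n-1}=\big((n+\alpha)+(a+1)n+V_n\big)z_n .
\end{align}

\emph{Step 3: The triangle inequality.} Let $\gamma_n:=|z_{n+1}|-|z_n|$. We take absolute values in \eqref{jacobi} and bound the modulus of the bracket from below by its real part. This gives
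\begin{align}\label{kato}
(n+\alpha)\gamma_n\geq(a+1)n\gamma_{n-1}+|z_n|\Real V_n .
\end{align}
Suppose that $\gamma_{n_0}\geq0$ and $z_{n_0+1}\neq0$ for some $n_0\geq0$. Then $\gamma_{n_0+1}>0$, and $\gamma_n\geq\frac{(a+1)n}{n+\alpha}\gamma_{n-1}$ for all larger $n$. As $|z_{n+1}|\geq\gamma_n$, we get $\liminf|z_n|^{1/n}\geq a+1$, a contradiction. It remains to find $n_0$.

In case (i), $z_0\neq0$ and $\gamma_0\geq0$ by \eqref{kato}. In case (ii), $z_0=0$ and $z_1=c_1=qc_0/\alpha\neq0$. In both cases we take $n_0=0$. In case (iii), $z_0\neq0$ and we use \eqref{kato} three times. First, $\gamma_0\geq-\frac2{21}|z_0|\geq-\frac1{10}|z_0|$, so $z_1\neq0$ and $\gamma_0\geq-\frac19|z_1|$. Next, $\gamma_1\geq-\frac4{81}|z_1|\geq-\frac1{20}|z_1|$, so $z_2\neq0$ and $\gamma_1\geq-\frac1{19}|z_2|$. Finally, $\frac{11}2\gamma_2\geq(\frac37-\frac4{19})|z_2|>0$, and we take $n_0=2$.
\end{proof}

\subsection{Mode stability}
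\begin{prop}\label{count}
The space $\cU$ is spanned by the data of the symmetry modes.
\end{prop}
\begin{proof}
We identify $\cU$ with the corresponding space of smooth solutions $w$ of Eq.~\eqref{lin} on $\{0<s\leq1,\ |x|\leq2s\}$. On this space $\bS(\tau)$ acts by $w\mapsto w(e^{-\tau}s,e^{-\tau}x)$, so $A=-(s\pd_s+x\cdot\nabla)$.

For a basis function $Y$ of type $(\ell,m)$, let $\cF_Y$ be the space of all $f$ obtained from \eqref{component} with $\psi=s^2w$ and $w\in\cU$. By completeness of the basis, $\dim\cU\leq\sum_Y\dim\cF_Y$. The map $w\mapsto f$ carries $A$ to $2-\ell-\nu-2(\sigma\pd_\sigma+\rho\pd_\rho)$. Hence the finite-dimensional space $\cF_Y$ is invariant under $\sigma\pd_\sigma+\rho\pd_\rho$, and all eigenvalues of this operator on $\cF_Y$ have the form $-\kappa$ with
\[
\kappa=\tfrac12(\lambda+\ell+\nu-2),\qquad\Real\lambda\geq0 .
\]
The same is true of $\tilde\cF_Y:=\{\tilde f:f\in\cF_Y\}$ with $\kappa+2$ in place of $\kappa$, and of $\pd_\rho\tilde\cF_Y$ with $\kappa+3$. To show that one of these spaces is zero, it suffices to show that it contains no eigenvector.

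\emph{Case 1: $q\neq0$.} Here $\nu=1$ and $q=\ell-m$, and either $m=1$, $\ell\geq2$ or $m=-\ell\leq-1$. In particular $\Real\kappa\geq0$. Put $N:=2n+\ell$ and $\zeta:=2\kappa_n=N-1+\lambda$. For Eq.~\eqref{radial}, formula \eqref{V} becomes
\[
V_n=\frac a2(\lambda+\ell)+\frac{N-m}{\zeta}-\frac{N+2+m}{\zeta+4}.
\]
Let $\ell\geq2$. The first term has real part at least $1$, and the second has positive real part. The last has modulus at most $1$, since $0<N+2+m\leq N+3\leq|\zeta+4|$. So $\Real V_n>0$ for all $n\geq0$. For $\ell=1$, $m=-1$ and $\zeta\neq0$, we use $\Real\frac1\zeta\geq\frac{\Real\zeta}{|\zeta+4|^2}$ to get
\[
\Real V_n\geq\frac12-\frac{4(N+1)}{|\zeta+4|^2}\geq\frac12-\frac{4(N+1)}{(N+3)^2}=\frac{(N-1)^2}{2(N+3)^2}.
\]
Thus Proposition~\ref{maxprinciple} applies, with (ii) if $(\ell,\lambda)=(1,0)$ and with (i) otherwise. Hence $\cF_Y=\{0\}$.

\emph{Case 2: $q=0$ and $\ell\geq1$.} Here $0<m=\ell+a(1-\nu)\leq a(\ell+1-\nu)$. For Eq.~\eqref{tilde} and the degree $-(\kappa+2)$, formula \eqref{V} gives
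\[
V_n=\frac a2(\lambda+\ell+1-\nu)-\frac{2m}{\lambda+2n+\ell+\nu+2},\qquad
\Real V_n\geq m\left(\frac12-\frac2{2n+\ell+\nu+2}\right).
\]
The lower bound is positive for $n\geq1$. For $n=0$ it is nonnegative unless $\ell=1$ and $\nu=0$. In that case $m=a+1$ and $\Real V_0\geq a-\frac23(a+1)=\frac{a-2}3$, which is nonnegative unless $a=1$. So (i) holds except for $(a,\ell,m)=(1,1,2)$. There $\alpha+1=\frac72$, $\Real V_0\geq-\frac13$ and $\Real V_2\geq\frac37$, so (iii) holds.

We conclude that $\tilde\cF_Y=\{0\}$. By Lemma~\ref{susy}, $\cF_Y$ consists of constants. A nonzero constant has $\kappa=0$, which requires $\ell+\nu\leq2$. Therefore $\dim\cF_Y\leq1$ for the types $(1,1)$, $(1,1+a)$, $(2,2+a)$, and $\cF_Y=\{0\}$ for the others.

\emph{Case 3: $\ell=0$.} Here $m=0$, $\nu=1$, and Eq.~\eqref{tilde} reads $\cB_{\alpha+1,5/2}\tilde f=0$. Differentiating, we get $\cB_{\alpha+2,5/2}\pd_\rho\tilde f=0$. For this equation and the degree $-(\kappa+3)$ we have $V_n=\frac a2(\lambda+2)$, so $\pd_\rho\tilde\cF_Y=\{0\}$ by Proposition~\ref{maxprinciple}. Eq.~\eqref{tilde} then shows that $\tilde\cF_Y\subseteq\operatorname{span}\{1,\sigma^{-3/2}\}$. Since $\kappa+2=\frac12(\lambda+3)\neq0$, we have $1\notin\tilde\cF_Y$. Hence $\dim\tilde\cF_Y\leq1$, and $\dim\cF_Y\leq2$ by Lemma~\ref{susy}.

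By Lemma~\ref{angular}, these bounds add up to
\[
\dim\cU\leq\tbinom d2+1+d+2d=1+d+p(d).
\]
This is the number of linearly independent functions in \eqref{modes}.
\end{proof}

\subsection{Decay modulo symmetries}
For $h\in\R^{1+d+p(d)}$ let $\dot u_h$ denote the derivative of $u_P$ at $P_0$ in the direction $h$. The next result is all that the nonlinear argument needs from this section.

\begin{thm}\label{linear}
Let $k\geq k_0$. There are $C,\eps>0$ such that every real $\bff\in\Hil^k$ can be written as $\bff=\dot u_h[0]+\bg$ with real $h$ and $\bg$, where $|h|+\|\bg\|_k\leq C\|\bff\|_k$ and the solution of $\cL w_0=0$, $w_0[0]=\bg$ satisfies
\[
\|w_0[1-\theta]\|_{H^k\times H^{k-1}(\B_3^d)}\leq C\theta^\eps\|\bff\|_k,\qquad 0<\theta\leq\tfrac12 .
\]
\end{thm}
\begin{proof}
Propositions \ref{split} and \ref{count} provide a unique and bounded decomposition with $\bg\in\cS$. It is real because $\cS$ is invariant under complex conjugation. Moreover, $\|w_0[1-2\theta]\|_k\lesssim\theta^\eps\|\bg\|_k$. The function $w_0(1-2\theta(1-t),2\theta x)$ solves $\cL w=0$ on $\cK_{1/2}$ with data $w_0[1-2\theta]$. The top of $\cK_{1/2}$ corresponds to the ball $\B^d_{3\theta}$ at time $1-\theta$, so the claim follows from Proposition~\ref{wave} on $\cK_{1/2}$.
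\end{proof}

\section{Nonlinear stability}
From now on $k\geq k_0$ is fixed and all functions are real-valued.

\subsection{Estimates for the nonlinearity}
The expression $\cN(u)$ is a smooth function of $(u,\pd_tu,\nabla u)$. By Taylor's formula and Proposition~\ref{moser}, $\cN$ maps $\cX^k_\theta$ to $\cY^k_\theta$, and
\begin{align}\label{N}
\|\cN(u_1)-\cN(u_2)-\cN'(u_*)(u_1-u_2)\|_{\cY^k_\theta}\leq C_\theta\max_{i=1,2}\|u_i-u_*\|_{\cX^k_\theta}\,\|u_1-u_2\|_{\cX^k_\theta}
\end{align}
whenever $\|u_i-u_*\|_{\cX^k_\theta}\leq1$. For the same reason, $u\mapsto V_*(u)$ is Lipschitz on bounded subsets of $\cX^k_\theta$.

\subsection{One step of the evolution}
We measure parameter changes at the scale $L>0$ by
\[
|P'-P|_L:=L^{-1}\big(|T'-T|+|X'-X|\big)+|\Theta'-\Theta| .
\]

\begin{prop}\label{step}
There are $\theta\in(0,\frac12]$ and $C_1\geq1$ such that the following holds for all sufficiently small $\eta>0$. Let $P=(T,X,\Theta)$, $t_0<T$, $L:=T-t_0$ and $t_1:=T-\theta L$. Let Cauchy data for $u$ be given on $\{t_0\}\times\B^d_{2L}(X)$, and suppose that
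\[
|\Theta|\leq\eta,\qquad\|(u-u_P)[t_0]_P\|_k\leq\delta\leq\eta .
\]
Then Eq.~\eqref{intr} has a $C^2$ solution $u$ with these data on $(t_0,X)+L\cK_\theta$, and
\begin{align}\label{step1}
\|(u-u_P)(t_0+L\,\cdot\,,X+L\,\cdot\,)\|_{\cX^k_\theta}\leq C_1\delta .
\end{align}
Furthermore, there is $P'$ such that
\begin{align}\label{step2}
|P'-P|_L\leq C_1\delta\leq\tfrac\theta2,\qquad\|(u-u_{P'})[t_1]_{P'}\|_k\leq\tfrac12\delta .
\end{align}
\end{prop}
The first bound in \eqref{step2} implies
\begin{align}\label{geometry}
\tfrac12\theta L\leq T'-t_1\leq\tfrac32\theta L,\qquad \B^d_{2(T'-t_1)}(X')\subseteq\B^d_{3\theta L}(X)\subseteq\B^d_{(1+\theta)L}(X).
\end{align}
The last ball is the top of $(t_0,X)+L\cK_\theta$, so the norm in \eqref{step2} is defined.

\begin{proof}
By \eqref{scaling} we may assume that $t_0=0$ and $P=(1,0,\Theta)$. We write $C$ for constants independent of $\theta,\eta,\delta$, and $C_\theta$ for constants that may depend on $\theta$. Throughout, $\eta$ is small depending on $\theta$, and $\cX:=\cX^k_\theta$.

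Decompose $(u-u_P)[0]=\dot u_h[0]+\bg$ by Theorem~\ref{linear}, let $w_0$ be as in that theorem, and put $P':=P+h$. Then $|P'-P|_1\leq C\delta\leq\frac\theta2$ and $|P'-P_0|_1\leq C\eta$. By Taylor's formula,
\[
\|(u-u_{P'})[0]-\bg\|_k=\|(u_{P+h}-u_P-\dot u_h)[0]\|_k\leq C\eta\delta .
\]
So the solution of $\cL w=0$ with $w[0]=(u-u_{P'})[0]$ satisfies $\|w\|_\cX\leq C_\theta\delta$ and $\|w-w_0\|_\cX\leq C_\theta\eta\delta$.

Let $\mathcal G:\cY^k_\theta\to\cX$ be the solution operator of $\cL$ with zero data. The function $u=u_{P'}+v$ solves the Cauchy problem provided that
\[
v=w+\mathcal G\big[\cN(u_{P'}+v)-\cN(u_{P'})-\cN'(u_*)v\big].
\]
The last term vanishes at $v=0$. By \eqref{N}, it has Lipschitz constant at most $C_\theta\eta\leq\frac12$ on the ball $\|v\|_\cX\leq2\|w\|_\cX$. Hence there is a fixed point, and
\[
\|v\|_\cX\leq C_\theta\delta,\qquad\|v-w_0\|_\cX\leq C_\theta\eta\delta .
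\]
It is of class $C^2$ by Proposition~\ref{wave}. Since $\|u_{P'}-u_P\|_\cX\leq C_\theta\delta$, we obtain \eqref{step1}. Finally, \eqref{geometry} and Theorem~\ref{linear} give
\[
\|v[t_1]_{P'}\|_k\leq C\|v[1-\theta]\|_{H^k\times H^{k-1}(\B_3^d)}\leq C\theta^\eps\delta+C_\theta\eta\delta .
\]
We first fix $\theta$ with $C\theta^\eps\leq\frac14$, which determines $C_1$. Then we take $\eta$ so small that also $C_\theta\eta\leq\frac14$ and $C_1\eta\leq\frac\theta2$.
\end{proof}

\subsection{Proof of the main result}
\begin{proof}[Proof of Theorem~\ref{main}]
Fix $\theta$, $C_1$ and $\eta\leq\frac\theta2$ as in Proposition~\ref{step}, with $\eta$ so small that $P\mapsto u_P\in\cX^k_\theta$ is Lipschitz on $\{|P-P_0|_1\leq2\eta\}$. Let $\delta_*\in(0,1]$ be arbitrary.

If $c_*$ is small, then $F$ stays at a fixed distance from the south pole by Sobolev embedding. We prescribe $u[0]:=(\Psi(F),D\Psi(F)G)$. Proposition~\ref{moser}, applied to a cutoff of $\Psi$, shows that $\delta:=\|(u-u_*)[0]\|_k\lesssim c_*\delta_*$. We choose $c_*$ so small that $2C_1\delta\leq\eta\delta_*$.

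Starting from $t_0=0$ and $P_0$, we apply Proposition~\ref{step} repeatedly. This yields times $t_n$, parameters $P_n=(T_n,X_n,\Theta_n)$, scales $L_n:=T_n-t_n$, and solutions on the sets $\cK^{(n)}:=(t_n,X_n)+L_n\cK_\theta$, with
\[
\|(u-u_{P_n})[t_n]_{P_n}\|_k\leq2^{-n}\delta,\qquad|P_{n+1}-P_n|_{L_n}\leq2^{-n}C_1\delta,\qquad\tfrac\theta2L_n\leq L_{n+1}\leq\tfrac34L_n .
\]
The induction never stops, since $|\Theta_n|\leq2C_1\delta\leq\eta$. The parameters converge to a limit $P_\infty=(T_*,X_*,\Theta_*)$, and
\begin{align}\label{limit}
|P_\infty-P_n|_{L_n}\leq2^{1-n}C_1\delta\leq\min\{\tfrac\theta2,\delta_*\}.
\end{align}
For $n=0$ this is the required bound on the parameters.

We have $t_n\nearrow T_*$. By \eqref{limit}, the part of $\mathcal C_{T_*,X_*}$ with $t_n\leq t\leq t_{n+1}$ lies in $\cK^{(n)}$, and there
\begin{align}\label{comparable}
\tfrac\theta2L_n\leq T_*-t\leq2L_n .
\end{align}
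Consecutive pieces of $u$ have the same Cauchy data where they meet, and by Eq.~\eqref{intr} also the same $\pd_t^2u$. So $U:=V_*(u)$ is a $C^2$ solution of Eq.~\eqref{wm} on $\mathcal C_{T_*,X_*}$. Its data are $(F,G)$ because $G$ is tangent to the sphere at $F$. If $W$ is the difference of two such solutions, then $|\Box W|\lesssim|W|+|\pd_tW|+|\nabla W|$ on every compact part of the cone. The energy inequality and Gronwall's lemma give $W=0$, which proves uniqueness.

Combining \eqref{step1}, \eqref{limit} and \eqref{scaling}, and then composing with $V_*$, we find
\[
\big\|(U-U_{\Theta_*}^{T_*,X_*})(t_n+L_n\,\cdot\,,X_n+L_n\,\cdot\,)\big\|_{\cX^k_\theta}\lesssim2^{-n}\delta
\]
uniformly in $n$. We undo the scaling and use \eqref{comparable} and $L_n\leq1$. This bounds the left-hand sides of \eqref{est1} and \eqref{est2} by a multiple of $2^{-n}\delta$ for $t_n\leq t\leq t_{n+1}$. Define $\eps_*>0$ by $(\theta/2)^{\eps_*}=\frac12$. Then $2^{-n}\leq L_n^{\eps_*}\lesssim(T_*-t)^{\eps_*}$, and both estimates follow.
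\end{proof}

\appendix
\section{Some textbook results}\label{app}
\subsection{Wave equations and Sobolev spaces}
The first statement is the standard existence theorem and local energy inequality for linear wave equations, see \cite[Chapter I]{Sog08}. It uses only that $\cL-\Box$ is a first-order operator with coefficients smooth on $\{t<1\}$.

\begin{prop}\label{wave}
Let $0<\theta<1$. For $\bff$ smooth on $\overline{\B_2^d}$ and $g\in C^\infty(\cK_\theta)$, the problem $\cL w=g$, $w[0]=\bff$ has a unique solution $w\in C^\infty(\cK_\theta)$. For every $k\geq1$,
\[
\|w\|_{\cX^k_\theta}\leq C_\theta\big(\|\bff\|_k+\|g\|_{\cY^k_\theta}\big).
\]
The solution operator thus extends to $\Hil^k\times\cY^k_\theta$. If $k>\frac d2+2$, it takes values in $C^2(\cK_\theta)$.
\end{prop}
For the last assertion, one uses Sobolev embedding and expresses $\pd_t^2w$ by the equation. The next statement is due to Moser, see \cite[Chapter 13, Section 3]{Tay11}.

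\begin{prop}\label{moser}
Let $j>\frac d2$ be an integer and $1\leq R\leq2$. Then $\|fg\|_{H^j(\B^d_R)}\lesssim\|f\|_{H^j(\B^d_R)}\|g\|_{H^j(\B^d_R)}$. For $\phi\in C^\infty(\R^n)$, the map $f\mapsto\phi(f)$ from $H^j(\B_R^d,\R^n)$ to $H^j(\B_R^d)$ is bounded and Lipschitz on bounded sets. The constants are uniform in $R$.
\end{prop}

\subsection{Spectral theory and differential equations}
The following is a consequence of the analytic Fredholm theorem \cite[Theorem VI.14]{RS80}.

\begin{prop}\label{fredholm}
Suppose that an operator on a Hilbert space is the sum of a bounded operator of finite rank and an operator of norm at most $c$. Then its spectrum in $\{|z|>c\}$ consists of isolated eigenvalues whose Riesz projections have finite rank.
\end{prop}

The last statement is read off from the Frobenius fundamental system at a regular singular point, see \cite[Section 4.2]{Tes12}.

\begin{prop}\label{frobenius}
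Consider $p_2g''+p_1g'+p_0g=0$ with polynomial coefficients, and let $y_0\in\R$ be a simple zero of $p_2$. The Frobenius indices at $y_0$ are $0$ and $\mu:=1-p_1(y_0)/p_2'(y_0)$. A solution that is $C^\infty$ on a real neighborhood of $y_0$ is analytic at $y_0$. If $\mu<0$, then a nonzero solution that stays bounded as $y\searrow y_0$ extends analytically to $y_0$ and does not vanish there.
\end{prop}

\begin{thebibliography}{99}

\bibitem{Biz05} P.~Bizo\'n, \emph{An unusual eigenvalue problem}, Acta Phys. Polon. B \textbf{36} (2005), 5--15.

\bibitem{BB15} P.~Bizo\'n and P.~Biernat, \emph{Generic self-similar blowup for equivariant wave maps and Yang--Mills fields in higher dimensions}, Comm. Math. Phys. \textbf{338} (2015), 1443--1450.

\bibitem{BCT00} P.~Bizo\'n, T.~Chmaj, and Z.~Tabor, \emph{Dispersion and collapse of wave maps}, Nonlinearity \textbf{13} (2000), 1411--1423.

\bibitem{BKL94} J.~Bricmont, A.~Kupiainen, and G.~Lin, \emph{Renormalization group and asymptotics of solutions of nonlinear parabolic equations}, Comm. Pure Appl. Math. \textbf{47} (1994), 893--922.

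\bibitem{ChDG17} A.~Chatzikaleas, R.~Donninger, and I.~Glogi\'c, \emph{On blowup of co-rotational wave maps in odd space dimensions}, J. Differential Equations \textbf{263} (2017), 5090--5119.

\bibitem{CDG17} O.~Costin, R.~Donninger, and I.~Glogi\'c, \emph{Mode stability of self-similar wave maps in higher dimensions}, Comm. Math. Phys. \textbf{351} (2017), 959--972.

\bibitem{CDGH16} O.~Costin, R.~Donninger, I.~Glogi\'c, and M.~Huang, \emph{On the stability of self-similar solutions to nonlinear wave equations}, Comm. Math. Phys. \textbf{343} (2016), 299--310.

\bibitem{CDX16} O.~Costin, R.~Donninger, and X.~Xia, \emph{A proof for the mode stability of a self-similar wave map}, Nonlinearity \textbf{29} (2016), 2451--2473.

\bibitem{Don11} R.~Donninger, \emph{On stable self-similar blowup for equivariant wave maps}, Comm. Pure Appl. Math. \textbf{64} (2011), 1095--1147.

\bibitem{Don24} R.~Donninger, \emph{Spectral theory and self-similar blowup in wave equations}, Bull. Amer. Math. Soc. \textbf{61} (2024), arXiv:2310.12016.

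\bibitem{DM26a} R.~Donninger and F.~Moscatelli, \emph{Blowup stability of wave maps without symmetry}, arXiv:2601.19516.

\bibitem{DM26b} R.~Donninger and F.~Moscatelli, \emph{Mode stability of self-similar wave maps without symmetry in higher dimensions}, arXiv:2601.19515.

\bibitem{DSA12} R.~Donninger, B.~Sch\"orkhuber, and P.~C.~Aichelburg, \emph{On stable self-similar blow up for equivariant wave maps: the linearized problem}, Ann. Henri Poincar\'e \textbf{13} (2012), 103--144.

\bibitem{GLM25} T.-E.~Ghoul, J.~Liu, and N.~Masmoudi, \emph{Blow-up of the one-dimensional wave equation with quadratic spatial derivative nonlinearity}, preprint, 2025.

\bibitem{Glo25} I.~Glogi\'c, \emph{Globally stable blowup profile for supercritical wave maps in all dimensions}, Calc. Var. Partial Differential Equations \textbf{64} (2025).

\bibitem{Hen93} H.~Hennion, \emph{Sur un th\'eor\`eme spectral et son application aux noyaux lipchitziens}, Proc. Amer. Math. Soc. \textbf{118} (1993), 627--634.

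\bibitem{MRRS22} F.~Merle, P.~Rapha\"el, I.~Rodnianski, and J.~Szeftel, \emph{On blow up for the energy super critical defocusing nonlinear Schr\"odinger equations}, Invent. Math. \textbf{227} (2022), 247--413.

\bibitem{RS80} M.~Reed and B.~Simon, \emph{Methods of modern mathematical physics I: Functional analysis}, revised ed., Academic Press, 1980.

\bibitem{Sha88} J.~Shatah, \emph{Weak solutions and development of singularities of the $SU(2)$ $\sigma$-model}, Comm. Pure Appl. Math. \textbf{41} (1988), 459--469.

\bibitem{Sog08} C.~D.~Sogge, \emph{Lectures on non-linear wave equations}, 2nd ed., International Press, 2008.

\bibitem{Tay11} M.~E.~Taylor, \emph{Partial differential equations III: Nonlinear equations}, 2nd ed., Springer, 2011.

\bibitem{Tes12} G.~Teschl, \emph{Ordinary differential equations and dynamical systems}, American Mathematical Society, 2012.

\bibitem{TS90} N.~Turok and D.~Spergel, \emph{Global texture and the microwave background}, Phys. Rev. Lett. \textbf{64} (1990), 2736--2739.

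\bibitem{WKD25} M.~Weissenbacher, H.~Koch, and R.~Donninger, \emph{Mode stability of blow-up for wave maps in the absence of symmetry}, arXiv:2503.02632.

\end{thebibliography}

\end{document}
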